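\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}{Question}
\newtheorem{assu}{Assumption}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\unit}{\mathds{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\re}{Re}
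\DeclareMathOperator{\im}{Im}

\title[Cubical flow categories and degenerate intersections]{Cubical flow categories \\ and degenerate Lagrangian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blakey's theorem that the action filtration on the Floer homotopy type of a Lagrangian pair with isolated intersections has wedges of shifted Conley indices as its graded pieces. The key point is that a framed flow category modeled on the cells of a subdivided cube has the expected homotopy type, whatever its higher moduli spaces and framings may be. We also recover Blakey's Steenrod square bound on the number of intersection points, with a correction concerning their actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
Consider two Lagrangians $L_0,L_1$ in a symplectic manifold $M$ of dimension $2n$. A transverse intersection point contributes one generator to Floer homology. To count intersection points without assuming transversality, one needs to answer the following.

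\begin{ques}\label{ques:main}
What does an isolated, possibly degenerate, intersection point contribute to Floer theory?
\end{ques}

We first recall some earlier work. For closed, relatively exact, Hamiltonian isotopic Lagrangians, Floer \cite{Flo88} bounded the number of transverse intersection points below by the sum of the $\bbZ/2$-Betti numbers. Hofer \cite{Hof88} and Floer \cite{Flo89a} obtained the cup-length as a bound in the degenerate case, and Hirschi-Porcelli \cite{HP22} extended this to generalized cohomology theories. Blakey \cite{Bla24} answered Question \ref{ques:main} at the level of spectra: the contribution is a shifted Conley index. He deduced bounds from Steenrod squares, which apply to pairs that are not Hamiltonian isotopic. Further bounds for such pairs are due to Blakey-Bonciocat \cite{BB25}. The present article gives a simpler proof of Blakey's answer.

\subsection{Brief overview of Floer homotopy}
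Our setting is that of \cite{Bla24}.

\begin{assu}\label{assu:main}
We impose the following conditions.
\begin{enumerate}
\item $(M,\omega=d\theta)$ is a Liouville manifold of dimension $2n$.
\item Each of $L_0,L_1$ is an exact Lagrangian, closed or cylindrical at infinity.
\item A framed brane structure $\Lambda$ for $(L_0,L_1)$ is given.
\end{enumerate}
\end{assu}

Here a \emph{framed brane structure} consists of a maximal totally real subbundle $\Lambda\subset TM\oplus\underline{\bbC}^e$, for some $e\geq0$, and homotopies of such subbundles from $\Lambda\vert_{L_i}$ to $TL_i\oplus\underline{\bbR}^e$. Following the proposal of Cohen-Jones-Segal \cite{CJS95}, Large \cite{Lar21} showed that the moduli spaces of Floer strips then form a framed flow category. The associated spectrum, which we take in the sense of Abouzaid-Blumberg \cite{AB24}, is the \emph{Floer homotopy type} $\frakF$. It is invariant under compactly supported Hamiltonian deformations, and its cohomology is $HF^*(L_0,L_1)$.

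Suppose $L_0\cap L_1$ is finite, with action values $\kappa_1<\cdots<\kappa_k$. After a small perturbation making the pair transverse, the actions cluster near the $\kappa_j$. The first $j$ clusters define a spectrum $\frakF^{\kappa_j}$, and we obtain a filtration
    \begin{equation}
    *=\frakF^{\kappa_0}\to\frakF^{\kappa_1}\to\cdots\to\frakF^{\kappa_k}=\frakF.
    \end{equation}

\subsection{Main results}
If the origin is the only critical point of $f\in C^\infty(\bbR^n)$, we write $\calC_f$ for its Conley index under the negative gradient flow. This is the pointed homotopy type of $W/W_-$ for any index pair $(W,W_-)$ of $\{0\}$, and it depends only on the germ of $f$ \cite{Con78}. The following is the main result of \cite{Bla24}.

\begin{thm}[Theorem 1.13 \cite{Bla24}]\label{thm:main1}
Under Assumption \ref{assu:main}, let $L_0\cap L_1$ be finite, with action values $\kappa_1<\cdots<\kappa_k$. For each $x\in L_0\cap L_1$ there are an integer $d_x$ and a function $f_x\in C^\infty(\bbR^n)$, whose only critical point is the origin, such that for every $j$ there is a cofiber sequence
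    \begin{equation}\label{eq:cofiber}
    \frakF^{\kappa_{j-1}}\to\frakF^{\kappa_j}\to\bigvee_x\Sigma^{d_x}\Sigma^\infty\calC_{f_x}.
    \end{equation}
The wedge runs over the intersection points of action $\kappa_j$.
\end{thm}

As in \cite{Bla24}, the function $f_x$ presents $L_1$ near $x$ as a graph over $L_0$. We also include the application to counting.

\begin{thm}[cf. Theorem 1.15 \cite{Bla24}]\label{thm:main2}
Under Assumption \ref{assu:main}, let $n\geq2$ and let
    \begin{equation}
    \beta_{r,0},\ldots,\beta_{r,k(r)}\in HF^*(L_0,L_1;\bbZ/2),\;\;1\leq r\leq\ell,
    \end{equation}
be non-zero homogeneous classes such that:
\begin{enumerate}
\item for $i\geq1$, $\beta_{r,i}=\sq^m\beta_{r,i-1}$ for some $m=m(r,i)\geq(n-1)/2$;
\item for $r<\ell$, $\deg\beta_{r+1,0}-\deg\beta_{r,k(r)}\geq n-1$.
\end{enumerate}
If a compactly supported Hamiltonian deformation of $(L_0,L_1)$ has discrete intersection, then it has at least $\ell+\sum_rk(r)$ intersection points and at least $1+\max_rk(r)$ action values.
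\end{thm}

\begin{rem}
The statement in \cite{Bla24} also asserts that all $\ell+\sum_rk(r)$ points have different actions. We recover this for $\ell=1$. It can fail for $\ell=2$, cf. Example \ref{example:action}. (We exclude $n=1$ because $\sq^0$ would then be allowed.)
\end{rem}

The proof of Theorem \ref{thm:main1} in \cite{Bla24} localizes at an intersection point and then takes two substantial steps. The first identifies the local Floer flow category with a Morse flow category. This uses smoothing theory to compare corner structures and operator gluing to compare framings, in all dimensions. The second computes the spectrum of the Morse flow category, by building a coherent map out of further framed moduli spaces. For closed manifolds, the second step is also carried out in \cite{AB21,Bon24,CK23}.

Our proof needs neither step. We move the germ of the intersection to the cotangent bundle of a torus, where $L_1$ becomes the graph of $dg$. An explicit formula gives a $C^0$-approximation of $g$ whose unstable manifolds are the cells of a fine cubical grid. About its Floer strips we use only two facts: they run from a cell to its faces, and exactly one runs to each facet. These facts alone force the spectrum of any subcomplex $K$ of a large cube to be $\Sigma^d\Sigma^\infty_+K$ (Proposition \ref{prop:cubical}). We return to $g$ by continuation maps, which are already needed to make $\frakF^{\kappa_j}$ well-defined. No framing, and not even a sign, is ever computed.

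Several of the ideas have precedents. Cube-shaped flow categories and their description by homotopy colimits appear in work of Lipshitz-Sarkar \cite{LS14} and Lawson-Lipshitz-Sarkar \cite{LLS20}; there the higher moduli spaces are prescribed. Bonciocat \cite{Bon24} proved that every framing of a Morse flow category yields a Thom spectrum. Closest in spirit is the argument indicated in the introduction of Hedenlund-Oldervoll \cite{HO26}, which recognizes the Morse homotopy type by a homological test, using their identification of structured flow categories with twisted presheaves. Reducing Floer theory in a cotangent bundle to the poset of a cell decomposition is familiar from, e.g., \cite{GPS18}. Finally, we borrow the assembly argument for excisive functors \cite{WW95} and the notion of interleaving \cite{CCG09}.

\section{Floer homotopy: formal properties}\label{sec:formal}
This section states what we take from the general theory. None of it refers to Morse theory or to Conley indices.

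\subsection{Flow categories}
All our framed flow categories $\bbX$ have finitely many objects. We write $\abs{\bbX}\equiv\mathrm{Flow}^{\mathrm{fr}}(\unit,\bbX)$ for the associated spectrum, and $\bbX_A$ for the full subcategory on a set $A$ of objects. We call $A$ \emph{closed} if $x\in A$ and $\bbX(x,y)\neq\emptyset$ imply $y\in A$.

\begin{enumerate}
\item[(R1)] $\abs{\bbX}$ is a finite spectrum. Its integral homology is computed by the complex generated by the objects, whose differential counts the 0-dimensional spaces $\bbX(x,y)$ with signs. A framed flow bimodule induces a map of spectra, given on homology by the analogous count. A single object of degree $d$ yields $\Sigma^d\bbS$, and disjoint unions yield wedges.
\item[(R2)] The spectra $\abs{\bbX_A}$ form a diagram indexed by the poset of closed sets. For closed $A\subset B$ there is a cofiber sequence
    \begin{equation}
    \abs{\bbX_A}\to\abs{\bbX_B}\to\abs{\bbX_{B-A}},
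    \end{equation}
natural in the pair. Comparing cofibers, $\abs{\bbX_{A\cup A'}}$ is therefore the homotopy pushout of $\abs{\bbX_A}\leftarrow\abs{\bbX_{A\cap A'}}\to\abs{\bbX_{A'}}$ for closed $A,A'$.
\end{enumerate}

See \cite[Sections 7 and 8]{AB24}, and \cite{HO26} for diagrams indexed by a poset. The maps in (R2) are tautological. Indeed, $\abs{\bbX}$ is assembled from flow modules; the first map extends a module by empty manifolds, and the second discards the manifolds indexed by $A$.\footnote{The reader may equally use the Cohen-Jones-Segal model, in which $\abs{\bbX}$ has one cell for each object and $\abs{\bbX_A}$ is a subcomplex, cf. \cite[Section 3]{LS14}.}

\subsection{Action windows}
We use the conventions of \cite{Bla24}. Thus $\omega(X_H,\cdot)=-dH$, Floer's equation is $\partial_su+J_t(\partial_tu-X_H)=0$ with $u(s,i)\in L_i$, and strips decrease the action. Admissible $J$ are of contact type at infinity. The flow of $H$ identifies the theory of $(L_0,L_1;H)$ with that of $(L_0,\phi_H^{-1}L_1;0)$, and brane structures are carried along Hamiltonian isotopies.

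For regular data $(H,J)$, let $\frakF^{(a,b]}(H,J)$ be the spectrum of the full subcategory on the chords with action in $(a,b]$. By (R2), increasing $a$ and $b$ gives \emph{structure maps} between these spectra. We use two features of the construction, cf. \cite[Sections 6 and 7]{Lar21} and the account in \cite[Section 8]{PS24}.

\begin{enumerate}
\item[(F1)] \emph{Locality.} The charts and framings of the moduli spaces are made from the data near the strips concerned. So, if all chords and strips of a window lie in an open set $U$, its framed flow category is constructed from the restriction of $(L_0,L_1,H,J,\Lambda)$ to $U$.
\item[(F2)] \emph{Continuation.} Let $(H,J)$ and $(H',J')$ be regular, with $H-H'$ compactly supported and $\max\abs{H-H'}<\eta$. The continuation strips of the linear homotopy form a framed flow bimodule, and they raise the action by less than $\eta$. The bimodule therefore restricts to windows, giving maps
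    \begin{equation}
    \frakF^{(a,b]}(H,J)\to\frakF^{(a+\eta,b+\eta]}(H',J').
    \end{equation}
On integral homology these are the classical filtered continuation maps (cf. \cite{Oh97}). In particular, on homology they commute with structure maps, and continuing there and back gives the structure map which shifts the window by $2\eta$.
\end{enumerate}

We will often use Whitehead's theorem: a map of finite spectra which is an isomorphism on integral homology is an equivalence. Together with (F2), it shows that the spectra $\frakF^{\kappa_j}$ do not depend on $J$ or on the small perturbation defining them.

\section{Cubical complexes}
\subsection{Cubical flow categories}
A \emph{box} is a product of compact intervals (possibly points), each subdivided into finitely many edges. We give it the product cell structure. Cells are closed, and a \emph{facet} is a face of codimension 1.

\begin{prop}\label{prop:cubical}
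Let $\bbX$ be a framed flow category whose objects are the cells of a box $Q$. Suppose that $\bbX(\sigma,\tau)$ is empty unless $\tau$ is a face of $\sigma$, and is a single point if $\tau$ is a facet of $\sigma$. Then there are an integer $d$ and equivalences
    \begin{equation}
    \abs{\bbX_K}\simeq\Sigma^d\Sigma^\infty_+K,
    \end{equation}
natural in the subcomplex $K\subset Q$.
\end{prop}

\begin{proof}
The cells of a subcomplex form a closed set, so (R2) gives a diagram $E(K)\equiv\abs{\bbX_K}$.

First, we claim $E(\sigma)\to E(Q)$ is an equivalence for each cell $\sigma$, viewed as a subcomplex. We can grow $\sigma$ into $Q$ through boxes, each time lengthening one factor by an edge $e$ with new endpoint $v$. The new cells come in pairs $\rho\times e$, $\rho\times v$, where $\rho$ is a cell of the product of the other factors. If we add these pairs in order of increasing $\dim\rho$, every stage is a subcomplex. The cofiber of each addition has chain complex $\bbZ\xrightarrow{\pm1}\bbZ$, so it is contractible. This proves the claim. Taking $\sigma$ to be a vertex shows $E(Q)\simeq\Sigma^d\bbS$ for some $d$.

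Second, consider the natural maps
    \begin{equation}
    E(K)\longleftarrow\hocolim_{\sigma\subset K}E(\sigma)\longrightarrow\hocolim_{\sigma\subset K}E(Q),
    \end{equation}
with colimits over the poset of cells of $K$. The right map is an equivalence by the claim. Its target is $K_+\wedge E(Q)$, since the nerve of the poset is the barycentric subdivision of $K$.

The left map is an equivalence if $K$ is empty, and also if $K$ is a cell, since the poset then has a terminal object. Any other $K$ is a union of two proper subcomplexes. Both sides turn this union into a homotopy pushout: the target by (R2), and the source because each chain of cells lies in one of the two subcomplexes. Induction on the number of cells finishes the proof.
\end{proof}

\subsection{Cubical Morse functions}
Let $\bbT\equiv\bbR^n/2\pi\bbZ^n$, with its flat metric. For an integer $N\geq3$, we divide $\bbT$ into cubes with vertices at $(2\pi/N)\bbZ^n$. Gradient lines always refer to the negative gradient.

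\begin{lem}\label{lem:morse}
Let $g\in C^\infty(\bbT)$ and $\eta>0$. For all large $N$, there is a Morse-Smale function $h$ on $\bbT$ such that:
\begin{enumerate}
\item the critical points of $h$ are the centers $z_\sigma$ of the cells $\sigma$;
\item a gradient line from $z_\sigma$ to $z_\tau$ exists only if $\tau$ is a face of $\sigma$, and there is exactly one if $\tau$ is a facet;
\item $\abs{h(q)-g(q')}<\eta$ whenever $q$ and $q'$ lie in a common cell.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $C>2\max\abs{dg}$ and set
    \begin{equation}
    h(q)\equiv g\big(\Phi(q)\big)-\frac{C}{N}\sum_{i=1}^n\cos(Nq_i),\;\;\textrm{where}\;\;\Phi(q)_i\equiv q_i-\frac{\sin(2Nq_i)}{2N}.
    \end{equation}
Both $h-g$ and the diameters of the cells are $O(1/N)$, which gives (3). Since $\partial_i\Phi_i=2\sin^2(Nq_i)$, we have
    \begin{equation}
    \partial_ih(q)=\sin(Nq_i)\cdot\Big(C+2\sin(Nq_i)\,(\partial_ig)\big(\Phi(q)\big)\Big),
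    \end{equation}
and the second factor is positive. This gives (1), and shows that the Hessian at each center is diagonal with entries $\pm CN$.

It also describes the flow. A coordinate which is a multiple of $\pi/N$ stays constant. Any other coordinate moves monotonically from the adjacent odd multiple of $\pi/N$ to the adjacent even multiple. Hence the unstable manifold of $z_\sigma$ is the interior of $\sigma$, and each of its points flows to the center of a face $\tau$ of $\sigma$. The stable manifold of $z_\tau$ is the open dual cube, which is orthogonal to $\tau$ and of complementary dimension. These two manifolds are transverse because $\tau\subset\sigma$. When $\tau$ is a facet, they meet in the open segment from $z_\sigma$ to $z_\tau$.
\end{proof}

\section{From Floer to cubes}
We now work in $T^*\bbT$, with $\theta=p\,dq$ and 0-section $\calO$. For $g\in C^\infty(\bbT)$, let $\Gamma_g$ be the graph of $dg$. We take $0$ and $g$ as the primitives of $\theta$ on $\calO$ and $\Gamma_g$, so the action of a point of $\calO\cap\Gamma_g$ is the corresponding critical value of $g$.

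Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals 1 on $[0,1/2]$ and is supported in $[0,1)$. For $R>2\max\abs{dg}$, the Hamiltonian
    \begin{equation}
    H_g(q,p)\equiv\chi(\abs{p}/R)\,g(q)
    \end{equation}
satisfies $\phi_{H_g}^{-1}\calO=\Gamma_g$. We may thus replace $(\calO,\Gamma_g)$ by $(\calO,\calO;H_g)$, without changing the actions.

\subsection{Strips and gradient lines}
Let $J_R$ be an admissible almost complex structure for which $z\equiv q-ip/R$ is a holomorphic coordinate on $\{\abs{p}\leq R\}$. The next lemma is the flat case of a theorem of Floer \cite{Flo89c}. We include the short proof, whose estimate follows Salamon-Zehnder \cite{SZ92}.

\begin{lem}\label{lem:strips}
Let $h$ be Morse-Smale on $\bbT$. For large $R$, the data $(H_h,J_R)$ for $(\calO,\calO)$ are regular, and their Floer strips are exactly the gradient lines of $h/R$, viewed as $t$-independent maps to $\calO$.
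\end{lem}

\begin{proof}
Suppose $v\in W^{1,2}(\bbR\times[0,1];\bbC^n)$ has $\re v=0$ on the boundary and $\int_0^1\im v\,dt=0$ for every $s$. Then, in $L^2$-norms,
    \begin{equation}\label{eq:poincare}
    \norm{\pm\partial_sv+i\partial_tv}^2=\norm{\partial_sv}^2+\norm{\partial_tv}^2\geq\pi^2\norm{v}^2.
    \end{equation}
The cross term vanishes by Stokes' theorem because $i\bbR^n$ is Lagrangian. The inequality is Poincar\'e's inequality on $[0,1]$, applied to $\re v$ and to $\im v$.

We have $d\abs{p}\circ J_R=-\theta$ along $\{\abs{p}=R\}$, and $H_h$ vanishes near $\{\abs{p}\geq R\}$. By the integrated maximum principle \cite[Lemma 7.2]{AS10}, strips stay in $\{\abs{p}\leq R\}$. A strip therefore lifts to a map $z:\bbR\times[0,1]\to\bbC^n$, real on the boundary, with
    \begin{equation}\label{eq:floer}
    \partial_sz+i\partial_tz+R^{-1}\nabla G(z)=0,\;\;G(z)\equiv\chi(\abs{\im z})\,h(\re z).
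    \end{equation}
The function $G$ does not depend on $R$, so we may take $R\geq\max\norm{\hess G}$.

Put $v\equiv\partial_tz$, which decays exponentially with its derivatives. On the boundary, $\partial_sz$ and $\nabla G(z)$ are real, so $\re v=0$ there. The mean of $\im v$ is zero because $\im z$ vanishes at $t=0,1$. Differentiating \eqref{eq:floer} gives $\abs{\partial_sv+i\partial_tv}\leq\abs{v}$, so $v=0$ by \eqref{eq:poincare}. Thus $z$ is real and $t$-independent, and for such maps \eqref{eq:floer} is the gradient equation.

An element of the cokernel of the linearization at $z$ is an exponentially decaying map $\zeta$, real on the boundary, with
    \begin{equation}
    -\partial_s\zeta+i\partial_t\zeta+A(s)\re\zeta=0,\;\;A(s)\equiv R^{-1}\hess h\big(z(s)\big).
    \end{equation}
The same argument applied to $v\equiv\partial_t\zeta$ shows that $\zeta$ is real and $t$-independent. It then lies in the cokernel of $\partial_s+A(s)$, which vanishes by the Morse-Smale condition \cite{Sch93}.
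\end{proof}

\subsection{Sublevel sets}
\begin{prop}\label{prop:torus}
Let $g$ be a Morse function on $\bbT$ with sublevel sets $S_t\equiv\{g\leq t\}$. Let $a<b$ be regular values with $S_b\subset(-1,1)^n$. For any framed brane structure on $(\calO,\Gamma_g)$ and any regular admissible $J$, there is an integer $d$ such that
    \begin{equation}
    \frakF^{(a,b]}(H_g,J)\simeq\Sigma^d\Sigma^\infty(S_b/S_a).
    \end{equation}
\end{prop}

\begin{proof}
Choose $\eta>0$ so that $S_{b+4\eta}\subset(-1,1)^n$ and no critical value of $g$ is within $4\eta$ of $a$ or $b$. Take $h$ from Lemma \ref{lem:morse}, with $N$ so large that $(-1,1)^n$ lies in a box $Q\subset\bbT$ made of grid cells. Then take one large $R$ for both $H_g$ and $H_h$, so that $\max\abs{H_g-H_h}<\eta$. (Changing $R$ only changes the Hamiltonian presentation of the given data on $(\calO,\Gamma_g)$.)

The cells $\sigma$ with $h(z_\sigma)\leq t$ form a subcomplex $K_t$, by part (2) of Lemma \ref{lem:morse}. By part (3),
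    \begin{equation}\label{eq:sandwich}
    S_{t-\eta}\subset K_t\subset S_{t+\eta}.
    \end{equation}
By Lemmas \ref{lem:morse} and \ref{lem:strips}, the cells of $Q$ form a closed set in the Floer flow category of $(H_h,J_R)$, and Proposition \ref{prop:cubical} applies to it. Taking cofibers, we obtain equivalences
    \begin{equation}\label{eq:cubes}
    \frakF^{(a+t,b+t]}(H_h,J_R)\simeq\Sigma^d\Sigma^\infty(K_{b+t}/K_{a+t}),\;\;t\leq3\eta,
    \end{equation}
under which structure maps correspond to inclusions.

Denote the spectrum \eqref{eq:cubes} by $Y_t$, and put
    \begin{equation}
    X_t\equiv\frakF^{(a+t,b+t]}(H_g,J),\;\;Z_t\equiv\Sigma^d\Sigma^\infty(S_{b+t}/S_{a+t}).
    \end{equation}
The continuation maps (F2) and the inclusions \eqref{eq:sandwich} give maps of spectra
    \begin{equation}
    Z_{-2\eta}\to Y_{-\eta}\to X_0\to Y_\eta\to Z_{2\eta}\to Y_{3\eta}\to X_{4\eta}.
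    \end{equation}
On homology, the composites $Y_{-\eta}\to Y_\eta$ and $Y_\eta\to Y_{3\eta}$ are structure maps. Hence, on homology, $Z_{-2\eta}\to Z_{2\eta}$ is induced by inclusion and $X_0\to X_{4\eta}$ is a structure map. Both are isomorphisms, since the ends of the window cross no critical value of $g$. The first shows that $X_0\to Z_{2\eta}$ is surjective on homology, and the second that it is injective. Whitehead's theorem gives $X_0\simeq Z_{2\eta}\simeq Z_0$.
\end{proof}

\section{Degenerate intersections and Steenrod squares}
\subsection{Local Floer theory}
We need the usual confinement of low-energy strips, which goes back to \cite{Flo89b} and is also the starting point in \cite{Bla24}. A \emph{perturbation} $(L_1',J')$ of $(L_1,J)$ will be supported in a fixed compact set, Hamiltonian on $L_1$, and measured in the $C^\infty$-topology.

\begin{lem}\label{lem:local}
Let $(L_0,L_1)$ satisfy Assumption \ref{assu:main} and have compact intersection, and let $J$ be admissible. Let $U$ be an open set containing all intersection points of action $\kappa$. For all sufficiently small $\delta>0$ and all sufficiently small perturbations $(L_1',J')$, every strip whose ends have action within $\delta$ of $\kappa$ lies in $U$.
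\end{lem}

\begin{proof}
Otherwise there are such strips $u_\nu$, with $\delta_\nu$ and the perturbations tending to zero, and with $u_\nu(0,t_\nu)\notin U$ after translation. They stay in a compact set by the maximum principle, and their energies are at most $2\delta_\nu$. By Gromov compactness, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a constant, which is a point of $L_0\cap L_1$ outside $U$. The action of the path $u_\nu(0,\cdot)$ lies between the actions of the ends of $u_\nu$. So this point has action $\kappa$, a contradiction.
\end{proof}

Next, we construct a \emph{torus model} for an isolated point $x\in L_0\cap L_1$.

Choose Darboux coordinates $(q,p)$ centered at $x$ with $L_0=\{p=0\}$. After a linear shear preserving $L_0$, the plane $\{q=0\}$ is transverse to $T_xL_1$. Near $x$, the Lagrangian $L_1$ is then the graph of $df$ over a closed ball $B\subset(-1,1)^n$ centered at the origin, where $f(0)=0$ and $f$ has no other critical point in $B$. We define $f_x$ by composing $f$ with a diffeomorphism $\bbR^n\to\operatorname{int}B$ which is the identity near the origin.

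Extend $f\vert_B$ to a smooth function $g_0$ on $\bbT$ with $g_0\geq1$ outside $(-1,1)^n$. Let $\psi\geq0$ be a smooth function with zero set $B$. By Sard's theorem, $-g_0/\psi$ has a regular value $\lambda>0$ on $\bbT-B$. The origin is then the only critical point of $g\equiv g_0+\lambda\psi$ with value 0. The other critical points form a compact set, so there is $c\in(0,1)$ such that the origin is the only critical point in $g^{-1}[-c,c]$. Consequently $\big(g^{-1}[-c,c],g^{-1}(-c)\big)$ is an index pair for the origin. With $S_t\equiv\{g\leq t\}$, we have
    \begin{equation}\label{eq:conley}
    \calC_{f_x}\simeq S_c/S_{-c}\;\;\textrm{and}\;\;S_c\subset(-1,1)^n.
    \end{equation}

The coordinates identify $(M,L_0,L_1)$ near $x$ with $(T^*\bbT,\calO,\Gamma_g)$ near the origin. The germ of $J$ extends to an admissible almost complex structure on $T^*\bbT$.

The germ of the brane structure extends too. Indeed, its homotopy class is determined by its value at $x$, that is, by the subspace $\Lambda_x$ with two paths to the stabilized tangent planes. The tangent bundle of $T^*\bbT$ is trivial, and fiberwise scaling contracts the Gauss maps of $\calO$ and $\Gamma_g$. So the same value at $x$ is attained by a global brane structure with constant $\Lambda$. By the homotopy extension property, we can deform this structure to agree with the given one near $x$.

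Finally, fix an open ball $U_x$ around $x$ such that all the data on $M$ and on $T^*\bbT$ agree near its closure $\overline{U}_x$.

\subsection{Proof of main results}
\begin{proof}[Proof of Theorem \ref{thm:main1}]
Fix a torus model for each intersection point, with the $U_x$ disjoint. Perturb $L_1$ by replacing each local function $f$ with a nearby Morse function $f'$, changing the graph only within a compact subset of $U_x$. Choose a regular $J'$ near $J$. We take these perturbations small enough for the finitely many uses of Lemma \ref{lem:local} below.

By (R2), the cofiber of $\frakF^{\kappa_{j-1}}\to\frakF^{\kappa_j}$ is the spectrum of the flow category of perturbed intersection points with action near $\kappa_j$. By Lemma \ref{lem:local}, each strip of this category lies in the union of the $U_x$ with $x$ of action $\kappa_j$. Being connected, it lies in just one. The category is thus a disjoint union of categories $\bbX^x$, and the cofiber is $\bigvee_x\abs{\bbX^x}$.

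To compute $\abs{\bbX^x}$, pass to the torus model of $x$. Extend $f'$ to a Morse function $g'$ close to $g$. The critical points of $g'$ with value in $[-c,c]$ are exactly those of $f'$, and their values are close to 0. Extend $J'\vert_{\overline{U}_x}$ to a small perturbation of the almost complex structure on $T^*\bbT$. We may take the extension to be regular: strips contained in $\overline{U}_x$ are regular already, and a generic choice outside $\overline{U}_x$ makes the others regular \cite{FHS95}.

Apply Lemma \ref{lem:local} to $(\calO,\Gamma_g)$ with $\kappa=0$. It shows that all strips of $(\calO,\Gamma_{g'})$ in the window $(-c,c]$ lie in $U_x$. By (F1), the framed flow category of this window is $\bbX^x$. Proposition \ref{prop:torus} now gives an integer $d_x$ with
    \begin{equation}
    \abs{\bbX^x}\simeq\Sigma^{d_x}\Sigma^\infty\big(\{g'\leq c\}/\{g'\leq-c\}\big).
    \end{equation}
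Since $\pm c$ are regular values of $g$ and $g'$ is close to $g$, this pair of sublevel sets is isotopic to $(S_c,S_{-c})$. By \eqref{eq:conley}, $\abs{\bbX^x}\simeq\Sigma^{d_x}\Sigma^\infty\calC_{f_x}$.
\end{proof}

For Theorem \ref{thm:main2} we need two known properties of Conley indices, cf. \cite{Pea94} and \cite[Section 3]{Bla24}. They can be read off from \eqref{eq:conley}. From now on, coefficients are in $\bbZ/2$.

\begin{lem}\label{lem:steenrod}
Let $n\geq2$.
\begin{enumerate}
\item $\widetilde{H}^*(\calC_{f_x})$ is concentrated in degree $0$, in degree $n$, or in degrees $1,\ldots,n-1$.
\item $\sq^m$ vanishes on $\widetilde{H}^*(\calC_{f_x})$ for $m\geq(n-1)/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the component of the origin in $g^{-1}[-c,c]$, and $W_\pm\equiv W\cap g^{-1}(\pm c)$. The other components are product cobordisms, so
    \begin{equation}
    \widetilde{H}^*(\calC_{f_x})\cong H^*(W,W_-)\cong H_{n-*}(W,W_+)
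    \end{equation}
by Lefschetz duality. If $W_-$ resp. $W_+$ is empty, the forward resp. backward flow carries $W$ into a small ball around the origin. Then $W$ is contractible, and only degree $0$ resp. $n$ occurs. If neither is empty, the groups in degrees $0$ and $n$ vanish. This proves (1).

Suppose $\sq^m\alpha\neq0$ with $m\geq(n-1)/2$. Then $\deg\alpha\geq m$, while (1) gives $\deg\alpha+m\leq n-1\leq2m$. So $\deg\alpha=m$ and $\sq^m\alpha=\alpha^2$. We show $\alpha^2=0$ by the Lusternik-Schnirelmann argument.

Let $D\subset S_c$ be an open ball around the origin, and let $\varphi_s$ be the negative gradient flow. On the compact set $\bigcap_{s\geq0}\varphi_s(S_c)$, the function $g$ is negative away from the origin. Hence $\varphi_s(S_c)\subset D\cup V$ for large $s$, where $V\equiv\{g<-\epsilon\}$ for some $\epsilon\in(0,c)$. View $\alpha$ in $H^m(S_c,V)\cong H^m(S_c,S_{-c})$. Its image in $H^m(S_c)$ lifts to $H^m(S_c,D)$, so $\alpha^2$ lifts to $H^{2m}(S_c,D\cup V)$. Therefore $\alpha^2=\varphi_s^*\alpha^2=0$.
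\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
A discrete intersection is finite, because the Lagrangians are closed or cylindrical at infinity. So Theorem \ref{thm:main1} applies to the deformed pair.

For a non-zero homogeneous $\beta\in H^*(\frakF)$, let $j=j(\beta)$ be the least index such that $\beta$ restricts non-trivially to $\frakF^{\kappa_j}$. This restriction is pulled back from the wedge in \eqref{eq:cofiber}, which has two consequences. First, there is an intersection point $x=x(\beta)$ of action $\kappa_j$ with
    \begin{equation}
    \widetilde{H}^{\deg\beta-d_x}(\calC_{f_x})\neq0.
    \end{equation}
Second, for $m\geq(n-1)/2$, part (2) of Lemma \ref{lem:steenrod} shows that $\sq^m\beta$ restricts to zero on $\frakF^{\kappa_j}$. If $\sq^m\beta\neq0$, it follows that $j(\sq^m\beta)>j(\beta)$.

For fixed $r$, the points $x(\beta_{r,0}),\ldots,x(\beta_{r,k(r)})$ therefore have strictly increasing actions. Classes with different $r$ differ in degree by at least $n-1$, so their points are distinct by part (1) of Lemma \ref{lem:steenrod}.
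\end{proof}

\subsection{An example}
Points belonging to different values of $r$ need not have different actions.

\begin{example}\label{example:action}
Let $M$ be the plumbing of two copies of $T^*S^n$, $n\geq2$, at two points. Use the standard Liouville form, which vanishes on the two spheres $L_0,L_1$. Both intersection points have action 0, so there are no non-constant strips and $HF^*(L_0,L_1;\bbZ/2)$ has rank 2.

Since $M$ retracts onto $L_0\cup L_1$, we obtain a framed brane structure by joining $TL_0$ to $TL_1$ through a path of Lagrangian planes at each of the two points. Changing one path by a loop shifts the degree of that point by the Maslov index of the loop. We can thus make the two degrees differ by at least $n-1$. The hypotheses of Theorem \ref{thm:main2} then hold with $\ell=2$ and $k(1)=k(2)=0$. There are two intersection points, but only one action value.
\end{example}

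\end{document}
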